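# A short energy proof of the uniform structural stability of Poiseuille flow in a pipe with Navier boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xie proved that Poiseuille flow in an infinite circular pipe is structurally stable under axisymmetric forcing, uniformly in the flux $\Phi$ and the slip coefficient. Their proof treats six parameter regimes and constructs two kinds of boundary layer. We prove all three of their main theorems from the basic energy identity, with no division into regimes and no boundary layers. The argument also raises the admissible size of the force from $\Phi^{1/40}$ to $c(1+\Phi)^{1/9}$, and gives uniqueness in an $H^1$ ball whose radius has the same order.

## 1. Introduction

### 1.1 The theorems

Let $B\subset\mathbb R^2$ be the unit disc and $\Omega=B\times\mathbb R$. Given a flux $\Phi\ge0$ and a slip coefficient $\alpha\ge0$, consider
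$$
\mathbf u\cdot\nabla\mathbf u-\Delta\mathbf u+\nabla P=\mathbf F,\qquad \operatorname{div}\mathbf u=0\quad\text{in }\Omega,\qquad \int_Bu^z\,dx\,dy=\Phi,
$$
with the Navier conditions $\mathbf u\cdot n=0$ and $[2D(\mathbf u)n+\alpha\mathbf u]_{\tan}=0$ on $\partial\Omega$. Here $D(\mathbf u)$ is the symmetric gradient. For $\mathbf F=0$, one solution is the Poiseuille flow $Ue_z$, where
$$
U(r)=\frac\Phi\pi\,\frac{4+2\alpha(1-r^2)}{4+\alpha}.
$$
It satisfies
$$
\frac\Phi\pi(1-r)\le U\le\frac{2\Phi}\pi,\qquad U'=-br,\qquad 0\le b:=\alpha U(1)\le\frac{4\Phi}\pi. \tag{1}
$$

A field is *axisymmetric* if its cylindrical components do not depend on $\theta$. It splits into a meridional part $\mathbf v^*=v^re_r+v^ze_z$ and a swirl part $\mathbf v^\theta=v^\theta e_\theta$. For axisymmetric $\mathbf v=\mathbf u-Ue_z$, the linearized problem is
$$
\begin{cases}
-\Delta\mathbf v+U\partial_z\mathbf v+U'v^re_z+\nabla P=\mathbf F,\quad \operatorname{div}\mathbf v=0,\quad \int_Bv^z\,dx\,dy=0,\\[2pt]
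v^r=0,\quad \partial_rv^z=-\alpha v^z,\quad \partial_rv^\theta=(1-\alpha)v^\theta\quad\text{at } r=1.
\end{cases}\tag{L}
$$
The full problem, which we call (N), is (L) with $\mathbf F$ replaced by $\mathbf F-\mathbf v\cdot\nabla\mathbf v$. A *solution* is an axisymmetric $\mathbf v\in H^2(\Omega)$ that satisfies the equations for some $P$ with $\nabla P\in L^2(\Omega)$.

Throughout, $\mathbf F\in L^2(\Omega)$ is axisymmetric and $\Lambda=1+\Phi$. As in [1], there are two settings.

- **(I)** $\alpha\ge0$ and $F^\theta=0$. Put $\kappa=1$. Solutions of (N) are required to have no swirl.
- **(II)** $\alpha\ge\alpha_0>0$ and swirl is allowed. Put $\kappa=1+1/\alpha_0$.

The notation $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$.

**Theorem 1.** *In either setting, (L) has a unique solution. It satisfies*
$$
\|\mathbf v^*\|_{H^1}+\Lambda^{1/2}\|\partial_z\mathbf v^*\|_{L^2}+\Lambda^{4/5}\|v^r\|_{L^2}+\Lambda^{-1/4}\|\mathbf v^*\|_{H^2}\lesssim\|\mathbf F^*\|_{L^2}, \tag{2}
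$$
$$
\|\mathbf v^\theta\|_{H^2}\lesssim\kappa\|F^\theta\|_{L^2},\qquad \|\partial_zv^\theta\|_{L^2}\lesssim\kappa^{1/2}\Lambda^{-1/2}\|F^\theta\|_{L^2}, \tag{3}
$$
$$
\|\mathbf v\|_{L^\infty}\lesssim\kappa\Lambda^{-1/9}\|\mathbf F\|_{L^2}. \tag{4}
$$

**Theorem 2.** *There is an absolute constant $K$ such that the following holds in either setting, with $A=K\kappa$. If*
$$
\|\mathbf F\|_{L^2}\le\frac{\Lambda^{1/9}}{8A^2},
$$
*then (N) has exactly one solution with $\|\mathbf v\|_{H^1}\le\Lambda^{1/9}/(2A)$. This solution satisfies (2)–(4) with $\|\mathbf F\|_{L^2}$ as the norm on each right-hand side.*

**Corollary 3.** *There are $\varepsilon_0>0$ and $\Phi_0>1$, depending only on $\kappa$, and an absolute constant $C$, with the following properties.*

*(a) If $\|\mathbf F\|_{L^2}\le\varepsilon_0$, then (N) has a unique solution satisfying*
$$
\|\mathbf v\|_{H^1}\le C\kappa\|\mathbf F\|_{L^2},\qquad \|\mathbf v\|_{H^2}\le C\kappa(1+\Phi^{1/4})\|\mathbf F\|_{L^2}.
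$$

*(b) The same holds if $\Phi\ge\Phi_0$ and $\|\mathbf F\|_{L^2}\le\Phi^{1/40}$. In that case, moreover,*
$$
\|v^re_r\|_{H^{5/4}}+\|\partial_zv^z\|_{H^{1/4}}\le\Phi^{-1/10}\|\mathbf F\|_{L^2},\qquad \|v^z\|_{H^{5/4}}\le C\Phi^{1/16}\|\mathbf F\|_{L^2},
$$
$$
\|\mathbf v^\theta\|_{H^{5/4}}\le C\kappa\|\mathbf F\|_{L^2},\qquad \|\partial_z\mathbf v^\theta\|_{H^{1/4}}\le\Phi^{-1/4}\|\mathbf F\|_{L^2}.
$$

Theorem 1 contains Theorem 1.1 of Wang and Xie [1], and Corollary 3 is their Theorems 1.2 and 1.3. In setting (II), the bounds on the full velocity depend on $\alpha_0$, here as in the proof in [1]. Remark 7 shows that this is unavoidable.

### 1.2 Previous work

To my knowledge, the only existing proof of the results of [1] is the original one. It treats bounded flux separately. For large flux it distinguishes low, high and intermediate axial frequencies $\xi$. It then divides the intermediate range into three, according to the size of $\alpha$ relative to $(\Phi|\xi|)^{1/3}$. In two of these six regimes the solution is decomposed into a slip solution, a boundary layer, a remainder and a Bessel corrector, with details taken from the periodic case [2]. The nonlinear theorems are proved by iterations that track the velocity components with different powers of $\Phi$.

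Boundary layer analysis also underlies the uniform estimates for the no-slip pipe [3, 4] and for plane strips [5]. Galdi, Gazzola, Korobkov, Ren and Sperone [6] recently treated the plane channel at every flux by a multiplier method going back to McLeod, with constants that depend on the flow. For the unforced pipe, global uniqueness is known for bounded flux with Navier slip [7, 8], and for bounded axisymmetric no-slip flows with $u^z\ge0$ [9]. These later results do not give the estimates of [1].

### 1.3 What is new

The main contribution is the proof, which has two new steps.

1. **One inequality replaces the six regimes.** Incompressibility gives a bound on the radial velocity, Lemma 4(d), which improves the usual Hardy inequality by a factor $|\xi|$ at high frequency. With it, the energy identity closes into the scalar inequality (9), valid for all $\Phi$, $\alpha$ and $\xi\ne0$. The exponents in (2) then follow by algebra.
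2. **One contraction replaces the componentwise iterations.** By (4), the linear solution operator is small from $L^2$ to $L^\infty$ at large flux. The nonlinear term is therefore controlled by Hölder's inequality alone.

The results also improve. The rate for $\partial_zv^z$ is $\Phi^{-1/2}$ instead of $\Phi^{-3/7}$. The force may have order $\Phi^{1/9}$ instead of $\Phi^{1/40}$. Uniqueness holds in a full $H^1$ ball, with no smallness condition on any component.

Several ingredients come from Wang and Xie and are reproved here. They are the energy identity with the cancellation (7), the weighted interpolation inequality in Lemma 4(b), and the Hardy half of Lemma 4(d); see [1, §3.1 and Appendix A] and [3]. The swirl estimate is a shortened form of [1, §4]. The idea that small axial derivatives permit large forces is from [4].

Beyond Plancherel's theorem and the contraction principle, we use only these textbook facts:

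- the Lax–Milgram theorem for bounded sesquilinear forms with $|a(v,v)|\ge c\|v\|^2$;
- Poincaré's inequality and $H^2$ regularity for the Dirichlet Laplacian on the disc;
- Sobolev embedding and interpolation, including Agmon's inequality $\|g\|_{L^\infty(B)}^2\lesssim\|g\|_{L^2(B)}\|g\|_{H^2(B)}$.

## 2. Four inequalities on the disc

In Sections 2–4, fields are complex valued and defined on $B$. The operators $\nabla$ and $\Delta$ are two-dimensional, and a prime denotes $\partial_r$. We divide area measure by $2\pi$, so that for axisymmetric fields
$$
\langle g,h\rangle=\int_0^1g\cdot\bar h\;r\,dr,\qquad \|g\|^2=\langle g,g\rangle .
$$
We also write
$$
[g]^2=\int_0^1(1-r)|g|^2\,r\,dr,\qquad \|g\|_{H^2_\xi}=\|g\|_{H^2}+|\xi|\,\|g\|_{H^1}+\xi^2\|g\|.
$$
By averaging over rotations, smooth axisymmetric fields are dense among axisymmetric $H^1$ fields. This justifies the integrations by parts at $r=0$.

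**Lemma 4.** *Let $g\in H^1(B)$ be an axisymmetric field or a radial function.*

*(a) $|g(r)|^2\le16\|g\|\,\|g\|_{H^1}$ for $\frac12\le r\le1$.*

*(b) $\|g\|^3\le64\,[g]^2\|g\|_{H^1}$.*

*(c) If $\Delta g\in L^2$, then $g\in H^2$ and $\|g\|_{H^2}\lesssim\|\Delta g\|+\|g\|_{H^1}$.*

*(d) If $g=ue_r+we_z$ and $(ru)'=-i\xi rw$ with $\xi\in\mathbb R$, then $\|u\|^2\le4\min(|\xi|,\xi^2)\,[g]^2$.*

*Proof.* (a) Integrating $(r^2|g|^2)'$ from $0$ gives $r^2|g(r)|^2\le2\|g\|^2+2\|g\|\,\|g'\|$.

(b) Let $0<\delta\le\frac12$. Splitting the integral at $1-\delta$ and using (a),
$$
\|g\|^2\le\delta^{-1}[g]^2+16\delta\|g\|\,\|g\|_{H^1}.
$$
For $g\ne0$, take $\delta=\|g\|/(32\|g\|_{H^1})$.

(c) Regard a radial function as an axial field. The field $\ell=g^r(1)\,re_r+g^\theta(1)\,re_\theta+g^z(1)\,e_z$ is affine in Cartesian coordinates, and $\|\ell\|_{H^2}\lesssim\|g\|_{H^1}$ by (a). Apply Dirichlet regularity to $g-\ell\in H^1_0$.

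(d) Since $2\operatorname{Re}\big((ru)'\bar u\big)=2|u|^2+r(|u|^2)'$, an integration by parts gives
$$
\|u\|^2\le\int_0^1|u|^2dr=2\operatorname{Re}\int_0^1(1-r)(ru)'\,\bar u\,dr\le2|\xi|\,[u]\,[w].
$$
Using $2[u][w]\le[g]^2$ yields $\|u\|^2\le|\xi|[g]^2$. Using $[u]\le\|u\|$ instead yields $\|u\|\le2|\xi|[g]$. ∎

## 3. The meridional part

Fix $\xi\in\mathbb R\setminus\{0\}$. After a Fourier transform in $z$, the meridional part of (L) becomes the following problem for an axisymmetric field $v=ue_r+we_z\in H^2(B)$ and a radial function $p\in H^1(B)$:
$$
\begin{gathered}
(\xi^2-\Delta)v+\nabla p+i\xi p\,e_z=g,\qquad g:=f-i\xi Uv+bru\,e_z,\\
(ru)'=-i\xi rw,\qquad u(1)=0,\qquad w'(1)=-\alpha w(1).
\end{gathered}\tag{5}
$$

**Proposition 5.** *For every axisymmetric $f=f^re_r+f^ze_z\in L^2(B)$, problem (5) has a unique solution, and*
$$
\|v\|_{H^1}+\Lambda^{1/2}|\xi|\,\|v\|+\Lambda^{4/5}\|u\|+\Lambda^{-1/4}\|v\|_{H^2_\xi}\lesssim\|f\|.
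$$

*Proof.* **Step 1: the energy identity.** Let $X_\xi$ be the closed subspace of $H^1(B)$ consisting of the axisymmetric fields $v=ue_r+we_z$ with $(ru)'=-i\xi rw$ and $u(1)=0$. For $v\in X_\xi$, put
$$
V=\|v\|,\qquad E^2=\|\nabla v\|^2+\xi^2V^2.
$$
The constraints force $w$ to have mean zero, and $|u|/r\le|\nabla v|$ pointwise. Hence $\|v\|_{H^1}\lesssim E$ by Poincaré's inequality.

Pairing (5) with $\phi\in X_\xi$ eliminates the pressure and gives
$$
a(v,\phi):=\langle\nabla v,\nabla\phi\rangle+\langle(\xi^2+i\xi U)v,\phi\rangle+\alpha w(1)\overline{\phi^z(1)}-b\langle ru,\phi^z\rangle=\langle f,\phi\rangle. \tag{6}
$$
For every $v\in X_\xi$, the number $\langle ru,w\rangle$ is real, because
$$
\operatorname{Im}\langle ru,w\rangle=-\frac1\xi\operatorname{Re}\int_0^1ru\,\overline{(ru)'}\,dr=0. \tag{7}
$$
Therefore
$$
\operatorname{Re}a(v,v)\ge E^2-b\|u\|V,\qquad \operatorname{Im}a(v,v)=\xi\langle Uv,v\rangle. \tag{8}
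$$

**Step 2: the main inequality.** Let $v\ne0$ solve (5) with $\|f\|\le1$, so that $|a(v,v)|\le V$. Put
$$
y=\Phi V,\qquad \tau=\Phi|\xi|V,\qquad t=\min(y,\tau).
$$
The imaginary part in (8), together with (1), gives $\Phi|\xi|[v]^2\le\pi V$. Inserting this into Lemma 4(b) and 4(d) gives, respectively,
$$
\tau V\lesssim E,\qquad \Phi^2\|u\|^2\lesssim t.
$$
The real part in (8) now gives $E^2\lesssim V(1+\sqrt t)$. Since also $(1+\xi^2)V^2\lesssim E^2$, we obtain
$$
\boxed{\ (1+\xi^2+\tau^2)\,V\ \lesssim\ \frac{E^2}{V}\ \lesssim\ 1+\sqrt t\ } \tag{9}
$$

The first three bounds of the proposition follow from (9).

*The $H^1$ bound.* Since $t\le\tau$,
$$
E^2\lesssim V(1+\sqrt\tau)\lesssim\frac{(1+\sqrt\tau)^2}{1+\tau^2}\lesssim\frac1{1+\tau}. \tag{10}
$$
In particular, $V\le\|v\|_{H^1}\lesssim1$.

*The axial derivative.* Since $t\le y$ and $\xi^2+\tau^2=\xi^2(1+y^2)$,
$$
\Lambda\xi^2V^2=(V+y)\,\xi^2V\lesssim\frac{(1+y)(1+\sqrt y)}{1+y^2}\lesssim1. \tag{11}
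$$
In particular, $\tau\lesssim\Lambda^{1/2}$.

*The radial velocity.* We have $t^3\le y\tau^2=\Phi\tau^2V\lesssim\Phi(1+\sqrt t)$, so $t\lesssim\Lambda^{2/5}$. Hence $\Lambda\|u\|\lesssim V+\sqrt t\lesssim\Lambda^{1/5}$.

**Step 3: second derivatives.** Put $Q=\|g\|+(1+|\xi|)E$. By (1), (8) and Step 2,
$$
\xi^2\|Uv\|^2\lesssim\Phi\xi^2\langle Uv,v\rangle\le\tau,\qquad b^2\|u\|^2\lesssim\tau,\qquad (1+\xi^2)E^2\lesssim\Big(\frac{E^2}V\Big)^2\lesssim1+\tau.
$$
Thus
$$
Q^2\lesssim1+\tau\lesssim\Lambda^{1/2}. \tag{12}
$$
It remains to prove the Stokes estimate $\|v\|_{H^2_\xi}\lesssim Q$. By Lemma 4(c), it suffices to show $\|\Delta v\|\lesssim Q$.

The planar field $ue_r$ is curl free, so
$$
\Delta(ue_r)=\nabla\operatorname{div}(ue_r)=-i\xi\nabla w. \tag{13}
$$
This has norm at most $Q$. Since $\xi^2V\le Q$, the radial and axial components of (5) give
$$
\|\nabla p\|\le3Q,\qquad \|\Delta w-i\xi p\|\le2Q.
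$$
Let $M=\|\Delta w\|$. We may assume $M\ge Q$, and then $|\xi|\,\|p\|\le3M$. Green's formula gives
$$
M^2\le2QM+|\xi|\,|\langle\Delta w,p\rangle|\le2QM+3Q^2+|w'(1)|\,|\xi p(1)|.
$$
Apply Lemma 4(a) to $\nabla w$ and to $\xi p$, and Lemma 4(c) to $w$. This gives
$$
|w'(1)|^2\lesssim EM,\qquad |\xi p(1)|^2\lesssim M(M+|\xi|Q).
$$
Because $(1+|\xi|)E\le Q\le M$, the product of these two quantities is $\lesssim QM^3$. Hence $M^2\lesssim Q^{1/2}M^{3/2}$, that is, $M\lesssim Q$.

**Step 4: existence and uniqueness.** By (1), $b\le\alpha U$ on $B$. So (8) gives
$$
E^2\le(1+\alpha/|\xi|)\,|a(v,v)|\qquad\text{for all }v\in X_\xi.
$$
By Lax–Milgram, (6) has exactly one solution $v\in X_\xi$. We check that it solves (5).

Identity (13) holds in distributions, so $ue_r\in H^2$ by Lemma 4(c). The radial component of (5) then prescribes $p'\in L^2(B)$. This defines a radial $p\in H^1(B)$ up to a constant. With this $p$, equation (6) reduces to
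$$
\langle\nabla w,\nabla\eta\rangle+\alpha w(1)\overline{\eta(1)}=\langle g^z-\xi^2w-i\xi p,\eta\rangle,\qquad \eta=\phi^z. \tag{14}
$$
Every radial $\eta\in H^1$ of mean zero occurs here: take $\phi=\nabla q+\eta e_z$, where $q\in H^2\cap H^1_0$ solves $\Delta q=-i\xi\eta$. Since $\xi\neq0$, exactly one choice of the constant in $p$ makes (14) hold for $\eta=1$ as well.

Thus (14) holds for all radial $\eta\in H^1$. Averaging test functions over rotations gives the axial equation of (5) in distributions on $B$. Lemma 4(c) gives $w\in H^2$, and then (14) gives $w'(1)=-\alpha w(1)$. ∎

## 4. The swirl

For $\xi\ne0$, the transformed problem for $\sigma=s(r)e_\theta\in H^2(B)$ is
$$
(\xi^2-\Delta)\sigma+i\xi U\sigma=f,\qquad s'(1)=(1-\alpha)s(1), \tag{15}
$$
where $f=f^\theta(r)e_\theta\in L^2(B)$.

**Proposition 6.** *For $\alpha\ge0$, problem (15) has at most one solution. In setting (II) it has a solution, and*
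$$
\|\sigma\|_{H^2_\xi}\lesssim\kappa\|f\|,\qquad |\xi|\,\|\sigma\|\lesssim\kappa^{1/2}\Lambda^{-1/2}\|f\|.
$$

*Proof.* The weak form of (15), on axisymmetric swirl fields in $H^1(B)$, is
$$
a_\theta(\sigma,\phi):=\langle\nabla\sigma,\nabla\phi\rangle+\langle(\xi^2+i\xi U)\sigma,\phi\rangle+(\alpha-1)s(1)\overline{\phi^\theta(1)}=\langle f,\phi\rangle. \tag{16}
$$
Put $V=\|\sigma\|$ and $N^2=\|\nabla\sigma\|^2=\|s'\|^2+\|s/r\|^2$. Then $V\le N$ and $|s(1)|^2=2\operatorname{Re}\langle s',s/r\rangle\le N^2$. Hence
$$
\operatorname{Re}a_\theta(\sigma,\sigma)\ge\min(1,\alpha)N^2+\xi^2V^2.
$$
This proves uniqueness. For $\alpha>0$ it also gives a weak solution, by Lax–Milgram. A compactly supported test field can be replaced by the swirl part of its rotational average without changing either side of (16). So the equation holds in distributions, Lemma 4(c) gives $\sigma\in H^2$, and (16) gives the boundary condition.

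Now let $\|f\|\le1$ in setting (II). Since $\min(1,\alpha)\ge1/\kappa$, the real part of the energy identity gives
$$
N^2\le\kappa V,\qquad \xi^2V\le1.
$$
Consequently $V\le N\le\kappa$ and $\xi^2N^2\le\kappa$. As in Step 2, the imaginary part and Lemma 4(b) give $\Phi|\xi|V^2\lesssim N$, and so $\Phi^2\xi^2V^3\lesssim\kappa$. Therefore
$$
(1+\Phi^2)\xi^4V^4\le V^2+\Phi^2\xi^2V^3\lesssim\kappa^2,
$$
which is the second estimate.

For the first, pair (15) with $h=(\xi^2-\Delta)\sigma$. Green's formula gives $\operatorname{Im}\langle U\sigma,h\rangle=\operatorname{Im}\langle U's,s'\rangle$, since all other terms, including the boundary term $(\alpha-1)U(1)|s(1)|^2$, are real. Thus
$$
\|h\|^2\le\|h\|+b|\xi|VN,\qquad b|\xi|VN\lesssim\kappa^{1/2}\,\Phi|\xi|V^{3/2}\lesssim\kappa.
$$
Hence $\|\Delta\sigma\|\le\|h\|+1\lesssim\kappa^{1/2}$, and Lemma 4(c) finishes the proof. ∎

## 5. Proof of Theorem 1

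A hat denotes the Fourier transform in $z$.

**Uniqueness.** Let $\mathbf v$ solve (L). Its meridional and swirl parts are its even and odd parts under reflection in a plane containing the axis, so both lie in $H^2$. By the equation, $\nabla P$ is axisymmetric. Its swirl component has mean zero on circles and therefore vanishes. Since $\nabla P$ is curl free, its transform equals $\nabla p+i\xi p\,e_z$, where $p=\widehat{\partial_zP}/(i\xi)\in H^1(B)$.

Thus, for almost every $\xi$, the two parts of $\hat{\mathbf v}(\cdot,\xi)$ solve (5) and (15). Propositions 5 and 6 give uniqueness.

**Existence, (2) and (3).** For $\xi\ne0$, solve (5) and (15) with the two parts of $\hat{\mathbf F}(\cdot,\xi)$ as data. In setting (I), take $\sigma=0$. Put $\hat{\mathbf v}=v+\sigma$.

The forms $a$ and $a_\theta$ are polynomial in $\xi$, once $X_\xi$ is identified with $X_1$ by $(u,w)\mapsto(u/\xi,w)$. Their solution operators are therefore continuous in $\xi\ne0$, so $\hat{\mathbf v}$ is measurable. Plancherel's theorem and Propositions 5 and 6 give $\mathbf v\in H^2(\Omega)$ and the bounds (2) and (3).

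By (5), $\nabla p+i\xi p\,e_z$ is the transform of an $L^2$ field on the convex domain $\Omega$. This field is curl free, hence a gradient $\nabla P$. The flux vanishes because each $w$ has mean zero. So $\mathbf v$ solves (L). By uniqueness, it is real when $\mathbf F$ is real.

**The bound (4).** The two propositions give, for almost every $\xi$,
$$
\|\hat{\mathbf v}\|_{H^2(B)}\lesssim\kappa\Lambda^{1/4}\|\hat{\mathbf F}\|,\qquad \|\hat{\mathbf v}\|\lesssim\kappa\,\mu(\xi)\|\hat{\mathbf F}\|,
$$
where
$$
\mu(\xi)=\min\{1,\ \Lambda^{-1/2}|\xi|^{-1},\ \Lambda^{1/4}\xi^{-2}\}.
$$
Direct integration gives $\int_{\mathbb R}\mu\,d\xi=\Lambda^{-1/2}(4+\frac52\log\Lambda)$. By Fourier inversion, Agmon's inequality and Cauchy–Schwarz,
$$
\|\mathbf v\|_{L^\infty}\lesssim\int_{\mathbb R}\|\hat{\mathbf v}\|^{1/2}\|\hat{\mathbf v}\|_{H^2(B)}^{1/2}\,d\xi
\lesssim\kappa\Lambda^{1/8}\Big(\int_{\mathbb R}\mu\,d\xi\Big)^{1/2}\|\mathbf F\|_{L^2}.
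$$
Since $\Lambda^{-1/8}(1+\log\Lambda)^{1/2}\lesssim\Lambda^{-1/9}$, this proves (4). ∎

## 6. The nonlinear problem

**Proof of Theorem 2.** Let $Y$ be the space of real axisymmetric fields in $L^2(\Omega)$, without swirl in setting (I). For $\mathbf G\in Y$, let $T\mathbf G$ be the solution of (L) with force $\mathbf G$. Put $R=\Lambda^{1/9}$. By Theorem 1, there is an absolute $K$ such that, with $A=K\kappa$,
$$
\|T\mathbf G\|_{H^1}\le A\|\mathbf G\|_{L^2},\qquad \|T\mathbf G\|_{L^\infty}\le\frac AR\|\mathbf G\|_{L^2}.
$$
For $\mathbf G,\mathbf H\in Y$, the field $T\mathbf G\cdot\nabla T\mathbf H$ lies in $Y$, and
$$
\|T\mathbf G\cdot\nabla T\mathbf H\|_{L^2}\le\frac{A^2}R\|\mathbf G\|_{L^2}\|\mathbf H\|_{L^2}.
$$
Since $\|\mathbf F\|_{L^2}\le R/(8A^2)$, the map
$$
\mathbf G\longmapsto\mathbf F-T\mathbf G\cdot\nabla T\mathbf G
$$
sends the ball $\|\mathbf G\|_{L^2}\le2\|\mathbf F\|_{L^2}$ into itself, with Lipschitz constant at most $\frac12$. Let $\mathbf G$ be its fixed point. Then $\mathbf v=T\mathbf G$ solves (N) and has $\|\mathbf v\|_{H^1}\le R/(4A)$. Theorem 1 gives the stated estimates.

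Let $\tilde{\mathbf v}$ be any solution with $\|\tilde{\mathbf v}\|_{H^1}\le R/(2A)$. Since $H^2\subset L^\infty$, the field $\tilde{\mathbf G}=\mathbf F-\tilde{\mathbf v}\cdot\nabla\tilde{\mathbf v}$ lies in $Y$. Linear uniqueness gives $\tilde{\mathbf v}=T\tilde{\mathbf G}$. Hence
$$
\|\tilde{\mathbf G}\|_{L^2}\le\|\mathbf F\|_{L^2}+\|T\tilde{\mathbf G}\|_{L^\infty}\|\nabla\tilde{\mathbf v}\|_{L^2}\le\|\mathbf F\|_{L^2}+\tfrac12\|\tilde{\mathbf G}\|_{L^2}.
$$
So $\tilde{\mathbf G}$ is a fixed point in the same ball, and $\tilde{\mathbf v}=\mathbf v$. ∎

**Proof of Corollary 3.** Fix a sufficiently large absolute constant $C$. Since $1/40<1/9$, we can choose $\varepsilon_0$ small and $\Phi_0$ large so that, in both (a) and (b),
$$
\|\mathbf F\|_{L^2}\le\frac{\Lambda^{1/9}}{8A^2},\qquad C\kappa\|\mathbf F\|_{L^2}\le\frac{\Lambda^{1/9}}{2A}.
$$
Theorem 2 then gives existence, the $H^1$ and $H^2$ bounds, and uniqueness. Interpolating within (2) and (3) gives
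$$
\begin{aligned}
\|v^re_r\|_{H^{5/4}}&\lesssim\|v^r\|_{L^2}^{3/8}\|\mathbf v^*\|_{H^2}^{5/8}\lesssim\Lambda^{-23/160}\|\mathbf F\|_{L^2},\\
\|\partial_zv^z\|_{H^{1/4}}&\lesssim\|\partial_zv^z\|_{L^2}^{3/4}\|\mathbf v^*\|_{H^2}^{1/4}\lesssim\Lambda^{-5/16}\|\mathbf F\|_{L^2},\\
\|v^z\|_{H^{5/4}}&\lesssim\|\mathbf v^*\|_{H^1}^{3/4}\|\mathbf v^*\|_{H^2}^{1/4}\lesssim\Lambda^{1/16}\|\mathbf F\|_{L^2},\\
\|\partial_z\mathbf v^\theta\|_{H^{1/4}}&\lesssim\|\partial_zv^\theta\|_{L^2}^{3/4}\|\mathbf v^\theta\|_{H^2}^{1/4}\lesssim\kappa\Lambda^{-3/8}\|\mathbf F\|_{L^2}.
\end{aligned}
$$
The $H^{5/4}$ bound on $\mathbf v^\theta$ is contained in (3). Since $23/160$ and $5/16$ exceed $1/10$, and $3/8>1/4$, the bounds in (b) follow after enlarging $\Phi_0$. ∎

The sets $\mathcal J$ and $\mathcal K$ in which uniqueness is proved in [1, §5] lie in an $H^{5/4}$ ball of radius $O(\kappa\Phi^{7/80})$. Since $7/80<1/9$, the uniqueness ball of Theorem 2 contains them for large $\Phi$.

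**Remark 7 (dependence on $\alpha_0$).** Taking $f=\phi=re_\theta$ in (16) gives
$$
\alpha s(1)+\langle(\xi^2+i\xi U)\sigma,re_\theta\rangle=\tfrac14.
$$
Hence $\|\sigma\|_{H^1}\gtrsim(\alpha+\xi^2+\Phi|\xi|)^{-1}$. Concentrating $\hat{\mathbf F}$ near $\xi=0$ shows that, when swirl is allowed, the norm of $T:L^2\to H^1$ is at least $c/\alpha$ for every $\Phi$. So the factor $\kappa$ in the first bound of (3) has the correct order as $\alpha_0\to0$.
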